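\documentclass{amsart}
\usepackage{amssymb}

\newtheorem*{thmI}{Theorem I}
\newtheorem*{thmII}{Theorem II}
\newtheorem*{thmIII}{Theorem III}
\newtheorem*{lem}{Lemma}
\numberwithin{equation}{section}

\newcommand{\kk}{\Bbbk}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\HH}{\operatorname{H}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Soc}{Soc}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\length}{length}

\begin{document}

\title{Presentations of canonical modules. Examples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  It is not known whether a square matrix can present the canonical
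  module of an artinian local ring that is not Gorenstein. We do not
  decide this question. We solve the underlying specialization problem
  for maximal Cohen--Macaulay twists of a canonical module by line
  bundles of finite order, we determine which characters of a finite
  linear group occur on socles of Gorenstein algebras defined by
  invariants, and we show that the cokernel of a singular square matrix
  can have less than $7/10$ of the length of the ring.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
Let $R$ be a Cohen--Macaulay local ring with canonical module
$\omega_R$. If $R$ is not Gorenstein, then all the Betti numbers
$\beta_i^R(\omega_R)$ are positive. Their growth is understood for
Golod rings, Teter rings, and rings with radical cube zero, by work of
Christensen, Striuli, and Veliche~\cite{CSV}, and for rings of
embedding codepth at most $3$, by work of Avramov~\cite{A}. In general,
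even the first step is open: Jorgensen and Leuschke~\cite{JL} asked
whether $\beta_1^R(\omega_R)\le\beta_0^R(\omega_R)$ forces $R$ to be
Gorenstein. Kimura \cite[Section~5]{K} surveys the present state of
these problems.

The question is a special case of an existence problem.
\begin{quote}
  Given a local ring $P$ and a finitely generated $P$-module $N$, is
  there a local homomorphism to an artinian ring, $P\to R$, with
  $N\otimes_PR\cong\omega_R$?
\end{quote}
Indeed, a square matrix that presents $\omega_R$ has determinant $0$,
because $\omega_R$ is faithful. For rings that contain a field $\kk$,
the question therefore concerns the modules $N=\Coker X$ over
$P=\kk[\![X]\!]/(\det X)$, where $X$ is a generic square matrix of size
at least $2$.

This paper falls short of answering the question of Jorgensen and
Leuschke. It solves the existence problem in a different case, and it
gives examples that limit what can be expected from two natural tools,
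divisor classes and lengths.

The familiar solutions to the problem start from a canonical or, more
generally, a semidualizing module $N$. Over a Gorenstein ring $P$ such
a module is free. The first theorem supplies many other solutions.

\begin{thmI}
  Let $(P,\m)$ be a Cohen--Macaulay local ring of dimension at least
  $3$ that contains an infinite field and has a canonical module
  $\omega$. Let $U\subseteq\Spec P$ be an open set that contains every
  prime of height at most $2$, and let $\cL$ be an invertible sheaf on
  $U$ with $\cL^{\otimes e}\cong\cO_U$ for some $e\ge1$. Let $N$ be a
  maximal Cohen--Macaulay $P$-module whose restriction to $U$ is
  isomorphic to $\omega\otimes\cL$.

  For every $s\ge1$ there is an $\m$-primary ideal $J\subseteq\m^s$
  such that $N/JN$ is the canonical module of $R=P/J$. For $s\gg0$ one
  can choose $J$ with
  \begin{gather*}
    \beta_0^R(\omega_R)=\beta_0^P(N)\,,\qquad
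    \beta_1^R(\omega_R)=\beta_1^P(N)\,,\\
    \beta_2^R(\omega_R)\le\beta_2^P(N)+(2e+1)\beta_0^P(\omega)\;.
  \end{gather*}
\end{thmI}

For example, let $P$ be the third Veronese subring of
$\kk[\![x,y,z]\!]$, with $\kk$ infinite, and set $N=Px+Py+Pz$. The ring
$P$ is Gorenstein, so the matrix that presents $N$ is part of a totally
acyclic complex. Nevertheless, it presents the canonical modules of
arbitrarily deep artinian quotients of $P$, all of type $3$.

In the setting of finite group actions, the construction behind Theorem
I has an exact converse.

\begin{thmII}
  Let $\kk$ be an infinite field, $V$ a $\kk$-vector space of finite
  rank, and $G$ a finite subgroup of $\operatorname{GL}(V)$ whose order
  is invertible in $\kk$. Let $Q$ be the completed symmetric algebra of
  $V$. For a character $\chi\colon G\to\kk^\times$ the following
  conditions are equivalent.
  \begin{itemize}
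  \item[(i)] There is an ideal $I\subset Q$, generated by invariants,
    such that $Q/I$ is artinian and Gorenstein and $G$ acts on its
    socle by $\chi$.
  \item[(ii)] One has $\chi(g)\det(g)=1$ for all $g\in G$ with
    $\rank(g-1)\le2$.
  \end{itemize}
\end{thmII}

Complete intersections account only for the character $\det^{-1}$. The
group elements in (ii) are the ones that appear in Kac and Watanabe's
necessary condition for a ring of invariants to be a complete
intersection~\cite{KW}.

The last theorem concerns lengths. Over an artinian ring $R$ one has
$\length\omega_R=\length R$. If a square matrix $A$ over $R$ lifts to a
matrix with determinant $0$ over an equicharacteristic regular local
ring that maps onto $R$, then one has $\length\Coker A\ge\length R$;
this follows from Serre's theorem on partial Euler
characteristics~\cite{S}. Without the lifting assumption the inequality
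can fail. The module of length $15$ found by Dutta, Hochster, and
McLaughlin~\cite{DHM} already shows this: a singular $2\times2$ matrix
acts on two copies of it with a cokernel of length $14$. Larger
matrices do markedly better.

\begin{thmIII}
  Let $\kk$ be a field and $c$ a real number greater than
  $\ln2=0.693\ldots$ There exist an artinian local $\kk$-algebra $R$
  and a square matrix $A$, with entries in the maximal ideal of $R$,
  such that one has
  \begin{equation*}
    \det A=0\qquad\text{and}\qquad \length\Coker A<c\cdot\length R\;.
  \end{equation*}
\end{thmIII}

We do not know if this ratio of lengths has a positive lower bound that
is independent of the size of the matrix.
\begin{equation*}
  \ast\ \ast\ \ast
\end{equation*}
The proofs use three standard results. All rings are commutative and
noetherian.

Let $\varphi$ be an alternating matrix of odd size $a=2e+1$ over a
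local ring $P$, and let $f=(f_1,\ldots,f_a)$ be the row of its signed
submaximal Pfaffians. Each $f_i$ is a form of degree $e$ in the entries
of $\varphi$. By Buchsbaum and Eisenbud~\cite{BE}, the sequence
\begin{equation}
  \label{eq:BE}
  0\lra P\xrightarrow{\;f^{\mathsf T}\;}P^a\xrightarrow{\;\varphi\;}P^a
  \xrightarrow{\;f\;}P
\end{equation}
is a complex, and it is exact if the ideal $(f)$ is all of $P$ or has
grade at least $3$. Over a field, the alternating matrices with $f=0$
form a variety of codimension $3$.

The Acyclicity Lemma of Peskine and Szpiro \cite[I.1.8]{PS} concerns a
complex $0\to C_n\to\cdots\to C_0$ of finitely generated modules over a
local ring. If one has $\operatorname{depth}C_i\ge i$ for all $i$, and
$\HH_i(C)$ has finite length for all $i\ge1$, then $\HH_i(C)$ is zero
for all $i\ge1$.

Finally, let $P$ be Cohen--Macaulay with canonical module $\omega$. The
functor $\Hom_P(-,\omega)$ is a duality on maximal Cohen--Macaulay
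modules, and $\Ext^i_P(-,\omega)$ vanishes on them for $i\ge1$. If
$P/I$ is Cohen--Macaulay of codimension $h$, then
$\Ext^i_P(P/I,\omega)$ is zero for $i\ne h$, and for $i=h$ it is the
canonical module of $P/I$. See \cite[3.3.7 and 3.3.10]{BH}.

Section~\ref{sec:gen} provides the matrices that are needed for
Theorems I and II. The three theorems are then proved in Sections
\ref{sec:I}--\ref{sec:III}.

\section{Proof that Pfaffians can be put in general position}
\label{sec:gen}

\noindent
The argument is of the usual Bertini type. We include it because the
schemes involved need not be of finite type over a field.

\begin{lem}
  Let $P$ be a ring that contains an infinite field $\kk$, let
  $U\subseteq\Spec P$ be open, and let $\cL$ be an invertible sheaf on
  $U$ that is generated by a $\kk$-vector space $E$ of sections of
  finite rank. For every $e\ge1$ there is an alternating matrix of size
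  $2e+1$, with entries in $E$, whose submaximal Pfaffians have no
  common zero in $U$ of height at most $2$.
\end{lem}

\begin{proof}
  The alternating matrices of size $2e+1$ with entries in $E$ form an
  affine space $\mathbb A^n$ over $\kk$. Let
  $Z\subseteq U\times\mathbb A^n$ be the common zero set of the
  Pfaffians of the universal matrix. At every point of $U$, evaluation
  is a surjective linear map from the fiber of $U\times\mathbb A^n$ to
  the space of alternating matrices over the residue field. Thus $Z$
  has codimension $3$ in each fiber, and so every point of $Z$ has
  codimension at least $3$ in $U\times\mathbb A^n$.

  Now let $j\ge1$, and let $Y$ be any closed subset of
  $U\times\mathbb A^j$ whose points have codimension at least $3$. An
  irreducible component of $Y$ lies in at most one of the hyperplanes
  $t_j=\lambda$ with $\lambda\in\kk$, so some hyperplane $H$ of this
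  form contains no component. The points of $Y\cap H$ then have
  codimension at least $4$ in $U\times\mathbb A^j$, and hence at least
  $3$ in $H\cong U\times\mathbb A^{j-1}$. Starting from $Z$, one
  reaches the desired matrix in $n$ such steps.
\end{proof}

\section{Proof that $N$ specializes to a canonical module}
\label{sec:I}

\noindent
Adopt the notation of Theorem I, and set $d=\dim P$ and $a=2e+1$. As
$d$ is at least $3$, we may remove $\m$ from $U$. The complement of $U$
has codimension at least $3$, so every maximal Cohen--Macaulay
$P$-module equals its module of sections over $U$. This applies to $P$
and to $L=\Hom_P(N,\omega)$, whose restriction to $U$ is $\cL^{-1}$.
After fixing an isomorphism $\cL^{\otimes e}\cong\cO_U$, one has
\begin{equation}
  \label{eq:sections}
  \Gamma(U,\cL^{\otimes e})=P\qquad\text{and}\qquad
  \Gamma(U,\cL^{-1})=L\;.
\end{equation}

\subsection*{A quotient of codimension $3$}
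The scheme $U$ is quasi-affine, so finitely many sections generate
$\cL$. Let $E$ be spanned by their products with a set of generators of
$\m^s$. As $\m$ is not in $U$, the space $E$ still generates $\cL$.
Choose an alternating matrix $\varphi$ of size $a$ as in the Lemma. Its
Pfaffians $f_1,\ldots,f_a$ are sections of $\cL^{\otimes e}$, so by
\eqref{eq:sections} they generate an ideal $I$ in $P$. This ideal is
contained in $\m^s$ and has height at least $3$.

Multiplication by a section of $\cL$ maps $L$ to $P$, so there is a
complex of maximal Cohen--Macaulay modules
\begin{equation*}
  C\;=\;0\lra L\xrightarrow{\;f^{\mathsf T}\;}L^a
  \xrightarrow{\;\varphi\;}P^a\xrightarrow{\;f\;}P\lra0
\end{equation*}
with $\HH_0(C)=P/I$. At a prime of height at most $2$ the sheaf $\cL$
is trivial and some $f_i$ is a unit, so there $C$ is exact; see
\eqref{eq:BE}. Suppose that $\HH_{\ge1}(C)$ is non-zero, and let
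$\mathfrak p$ be minimal in its support. Then $\mathfrak p$ has height
at least $3$, so the modules in $C_{\mathfrak p}$ have depth at least
$3$, and this contradicts the Acyclicity Lemma.

Thus $C$ is a resolution of $S=P/I$. It follows that $S$ has depth at
least $d-3$. As its dimension is at most $d-3$, the ring $S$ is
Cohen--Macaulay of codimension $3$.

\subsection*{The canonical module}
The modules in $C$ have no higher Ext into $\omega$, so
$\Ext_P(S,\omega)$ is the cohomology of
\begin{equation}
  \label{eq:dual}
  \Hom_P(C,\omega)\;=\;0\lra\omega\lra\omega^a\lra N^a
  \xrightarrow{\;f\;}N\lra0\;.
\end{equation}
This complex is, therefore, exact except at its right end, and one has
$\omega_S\cong N/IN$. Choose an $S$-regular sequence
$y_1,\ldots,y_{d-3}$ in $\m^s$, and set
\begin{equation*}
  J=I+(y_1,\ldots,y_{d-3})\qquad\text{and}\qquad R=P/J\;.
\end{equation*}
The ring $R$ is artinian, and its canonical module is
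$\omega_S\otimes_SR\cong N/JN$.

\subsection*{The Betti numbers}
The sequence $y_1,\ldots,y_{d-3}$ is also regular on $\omega_S$, so one
has $\beta_i^R(\omega_R)=\beta_i^S(\omega_S)$ for all $i$. Let
$(F,\partial)$ be the minimal free resolution of $N$ over $P$. The map
$\partial_1\otimes S$ presents $\omega_S$, and its entries lie in the
maximal ideal.

For $s\gg0$ the Artin--Rees Lemma yields
$\partial_1(F_1)\cap\m^sF_0\subseteq\m\partial_1(F_1)$. An element
$v\in F_1$ with $\partial_1(v)\in IF_0$ then belongs to
$\m F_1+\Ker\partial_1=\m F_1$. The presentation $\partial_1\otimes S$
is thus minimal, which proves the claims about $\beta_0$ and $\beta_1$.

The kernel of $\partial_1\otimes S$, modulo the image of
$\partial_2\otimes S$, is $\Tor_1^P(N,S)$. Computed from a free
resolution of $S$ that begins with $f\colon P^a\to P$, this module is a
quotient of the kernel of $f\colon N^a\to N$. By \eqref{eq:dual} that
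kernel is a quotient of $\omega^a$. Hence $\Ker(\partial_1\otimes S)$
is generated by $\beta_2^P(N)+a\beta_0^P(\omega)$ elements, and Theorem
I is proved.

\section{Proof that the socle is constrained only in codimension two}
\label{sec:II}

\noindent
Adopt the notation of Theorem II. Set $d=\rank_\kk V$ and
$\psi=\chi\cdot\det$.

\subsection*{Condition (i) implies (ii)}
Set $R=Q/I$, and let $g\ne1$ be an element of $G$ with $\rank(g-1)\le2$.
As the order of $g$ is invertible in $\kk$, there is a decomposition
$V=V^g\oplus W$, where $W=(g-1)V$ has rank $h\in\{1,2\}$. The element
$g$ acts on the Koszul complex $K=R\otimes_\kk\bigwedge W$, whose
homology is $\Tor^Q(R,Q/WQ)$.

The action of $g$ on $Q/WQ$ is trivial. The module $I/WI$ is generated
over this ring by invariants, so $g$ acts trivially on it as well. As
$\HH_0(K)$ is a quotient of $Q/WQ$ and $\HH_1(K)$ is a submodule of
$I/WI$, the element $g$ acts trivially on $\HH_0(K)$ and $\HH_1(K)$.

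Choose a $g$-equivariant $\kk$-linear projection $R\to\Soc R$. Since
$R$ is Gorenstein, multiplication in $K$ followed by this projection
gives perfect pairings of $K_i$ with $K_{h-i}$. By the Leibniz rule they
induce perfect $g$-equivariant pairings
\begin{equation*}
  \HH_i(K)\times\HH_{h-i}(K)\lra
  \Soc R\otimes_\kk{\textstyle\bigwedge^h}W\;,
\end{equation*}
and $g$ acts on the target by $\psi(g)$.

If $h=1$, then the non-zero module $\HH_0(K)$ is paired with
$\HH_1(K)$. If $h=2$, then $\HH_1(K)$ is paired with itself, and it is
non-zero because $K$ has Euler characteristic $0$. In either case one
gets $\psi(g)=1$.

\subsection*{Condition (ii) implies (i)}
Let $I$ be a $G$-stable ideal with $Q/I$ artinian. The Koszul complex on
$V$ yields an isomorphism of representations
\begin{equation}
  \label{eq:top}
  \Tor_d^Q(Q/I,\kk)\cong\Soc(Q/I)\otimes_\kk{\textstyle\bigwedge^d}V\;.
\end{equation}
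It is thus enough to find an ideal $I$, generated by invariants and with
$Q/I$ artinian, for which the left-hand side is the character $\psi$.
Note that $Q$ is finite over $Q^G$, so by prime avoidance every
quotient of $Q$ has a system of parameters that consists of invariants.
If $\psi$ is trivial, then one can take for $I$ the ideal generated by
such a system for $Q$ itself.

Assume now that $\psi$ has order $e>1$. Let $\mathfrak a$ be the ideal
generated by the polynomials $u$ with $gu=\psi(g)u$ for all $g\in G$.
It is proper and homogeneous, and we claim that it has height at least
$3$. To verify this, one may assume that $\kk$ is algebraically closed.

Let $v\in V^*$ be a point whose stabilizer is contained in $\Ker\psi$.
Choose a polynomial $w$ with $w(v)=1$ that vanishes on the rest of the
orbit of $v$. The polynomial $\sum_{g\in G}\psi(g)^{-1}gw$ belongs to
$\mathfrak a$, and its value at $v$ is the order of the stabilizer,
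which is non-zero in $\kk$. Every zero of $\mathfrak a$ is, therefore,
fixed by some $g$ with $\psi(g)\ne1$. By (ii) the fixed space of such an
element has codimension at least $3$, and the claim follows.

Apply the Lemma to $U=\Spec Q\setminus\operatorname{V}(\mathfrak aQ)$
and $\cL=\cO_U$, with $E$ spanned by finitely many polynomials $u$ as
above that generate $\mathfrak a$. The result is an alternating matrix
$\varphi$ of size $2e+1$ whose Pfaffians $f_i$ generate a proper ideal
of height at least $3$. The complex \eqref{eq:BE}, formed over $Q$, is
then the minimal free resolution of $Q/(f)$.

The $f_i$ are invariants, because they have degree $e$ in the entries of
$\varphi$. The resolution becomes $G$-equivariant when $G$ acts
trivially on the basis elements in degrees $0$ and $1$, and by $\psi$ on
those in degrees $2$ and $3$. Choose invariants $y_1,\ldots,y_{d-3}$
that form a system of parameters for the Cohen--Macaulay ring $Q/(f)$,
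and set $I=(f)+(y_1,\ldots,y_{d-3})$. The minimal free resolution of
$Q/I$ is the tensor product of \eqref{eq:BE} with the Koszul complex on
the $y_i$. Its last module has rank $1$, and $G$ acts on the basis
element by $\psi$. By \eqref{eq:top} the ring $Q/I$ is Gorenstein with
socle character $\chi$. This proves Theorem II.

\section{Proof that a singular matrix can have a short cokernel}
\label{sec:III}

\noindent
We first construct a module on which a singular matrix has a small
kernel, and then we pass to a trivial extension.

\subsection*{A module over the quadric}
Fix an integer $b\ge2$. The ring $B=\kk[x,y,p,q]/(xq-yp)$ acts on
$\kk[x,y,z]/(z^b)$ via $p\mapsto zx$ and $q\mapsto zy$. The subspace
$\bigoplus_{j<b}z^j(x,y)^{b+j}\kk[x,y]$ is a $B$-submodule; let $W$ be
the quotient. A $\kk$-basis for $W$ is given by the monomials
\begin{equation}
  \label{eq:basis}
  z^jx^uy^v\qquad\text{with}\quad 0\le j<b\quad\text{and}\quad u+v<b+j\;.
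\end{equation}
Set
\begin{equation*}
  l=\sum_{j=0}^{b-1}\binom{b+j+1}{2}\,,\qquad
  \sigma=\sum_{j=0}^{b-1}(b+j)\,,\qquad\text{and}\qquad
  \tau=\sum_{j=0}^{b-2}(b+j)\;.
\end{equation*}
The space $W$ has rank $l$. The subspace $(0:_Wx)$ is spanned by the
monomials in \eqref{eq:basis} with $u+v=b+j-1$. Multiplication by $p$
sends those with $j\le b-2$ to distinct basis elements, and it kills the
others. The monomials $z^jy^v$ form a basis for $W/xW$, and $y$ has a
kernel of rank $b$ on this space. Consequently, one has
\begin{equation}
  \label{eq:ranks}
  \begin{aligned}
    \rank_\kk(0:_Wx)&=\sigma\;,\\
    \rank_\kk p(0:_Wx)&=\tau\;,\\
    \rank_\kk(xW:_Wy)&=l-\sigma+b\;.
  \end{aligned}
\end{equation}

\subsection*{The matrix}
Fix $n\ge1$, and consider the module $M=W^{\otimes n}$ over
$B^{\otimes n}$, where the tensor powers are taken over $\kk$. Write
$x_i,y_i,p_i,q_i$ for the generators of the $i$th factor of
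$B^{\otimes n}$, and set
\begin{equation*}
  A=\begin{pmatrix}
    q_1+\cdots+q_n&p_1&\cdots&p_n\\
    y_1&x_1&&\\
    \vdots&&\ddots&\\
    y_n&&&x_n
  \end{pmatrix}.
\end{equation*}
Expansion along the first row yields
\begin{equation*}
  \det A=\sum_{i=1}^n(x_iq_i-y_ip_i)\prod_{j\ne i}x_j=0\;.
\end{equation*}

\subsection*{The kernel}
Let $Z\subseteq M^{n+1}$ be the kernel of the last $n$ rows of $A$. It
consists of the tuples $(m_0,\ldots,m_n)$ with $y_im_0+x_im_i=0$ for
$1\le i\le n$. An element $m_0$ extends to such a tuple if and only if
it belongs to $(xW:_Wy)^{\otimes n}$, and each $m_i$ is then determined
up to an element of $(0:_Mx_i)$. From \eqref{eq:ranks} one gets
\begin{equation*}
  \rank_\kk Z=(l-\sigma+b)^n+n\sigma l^{n-1}\;.
\end{equation*}

The first row of $A$ maps $Z$ to $M$. The tuples with $m_0=0$ show that
the image contains $\sum_ip_i(0:_Mx_i)$. The quotient of $M$ by this
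subspace is $(W/p(0:_Wx))^{\otimes n}$, so the image has rank at least
$l^n-(l-\tau)^n$. The kernel and the cokernel of $A$ on $M^{n+1}$ have
the same rank, say $\kappa$, and it follows that one has
\begin{equation}
  \label{eq:ratio}
  \frac{\kappa}{\rank_\kk M}\;\le\;
  \Bigl(1-\frac{\sigma-b}{l}\Bigr)^{n}
  +\Bigl(1-\frac{\tau}{l}\Bigr)^{n}+\frac{n\sigma}{l}-1\;.
\end{equation}

As $b$ tends to infinity, the ratios $\sigma/l$ and $b/\sigma$ tend to
$0$, while $\tau/\sigma$ tends to $1$. Take
$n=\lceil (l/\sigma)\ln2\rceil$. The right-hand side of
\eqref{eq:ratio} then tends to $\frac12+\frac12+\ln2-1=\ln2$. We can
thus fix $b$ and $n$ with $\kappa<c\cdot\rank_\kk M$.

\subsection*{The ring}
Let $S$ be the quotient of $B^{\otimes n}$ by the annihilator of $M$.
The generators of $B^{\otimes n}$ act nilpotently on $M$, so $S$ is an
artinian local $\kk$-algebra with residue field $\kk$, and the entries
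of $A$ belong to its maximal ideal. The same holds for the trivial
extension $R=S\ltimes M^t$, for every $t\ge1$. Over $R$ one has
$\det A=0$ and
\begin{equation*}
  \frac{\length\Coker A}{\length R}\;\le\;
  \frac{(n+1)\rank_\kk S+t\kappa}{t\cdot\rank_\kk M}\;.
\end{equation*}
The right-hand side is less than $c$ for $t\gg0$, which proves Theorem
III.

\end{document}
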